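\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Scheduling Jobs of Unknown Difficulty:\\ The Exact Price of Restarting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A machine must finish a set of jobs whose lengths are revealed only on completion, and an interrupted job loses all of its progress. The goal is to minimize total weighted completion time. The best competitive ratio of a randomized strategy was known to lie between $2$ and $3.032$. I show that it equals
\[
\rho=\min_{\beta>1}\frac{(2\beta-1)(\beta-1)}{\beta\ln^2\beta}\approx 2.7284 .
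\]
An optimal strategy gives every job its own randomly shifted geometric ladder of time limits and always returns to the job on the lowest rung. The guarantee extends to parallel machines. For deterministic strategies I narrow the known range from $[3,\,6.197]$ to $[5,\,5.911]$, but do not determine the exact value. The paper adopts the breadth--depth viewpoint that Wu (2026) developed for problem solving under unknown difficulty.
\end{abstract}

\section{Introduction}

\begin{quote}
\textit{It always takes longer than you expect, even when you take into account Hofstadter's Law.}

\hfill{\small--- Douglas Hofstadter}
\end{quote}

One of the oldest rules in scheduling says that short jobs should go first (Smith, 1956). Anyone who tries to follow it meets an immediate obstacle: the length of a job is often unknown until the job is done.

How much this ignorance costs depends on what an interruption does. Some jobs can be \textit{paused}. For these, sharing the machine among all unfinished jobs costs at most twice the full-information optimum, and no strategy has a better guarantee. Other jobs can only be \textit{killed}, and must later be restarted from the beginning. Examples include a solver whose state is too large to store, a software test that needs a clean environment, and a laboratory run that is spoiled once it is stopped. What is the price of not knowing job lengths when every interruption wastes the work done so far?

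I study this question in the standard model of non-clairvoyant kill-and-restart scheduling. A strategy repeatedly picks a job and a time limit. The job either finishes within the limit or is killed. The strategy is judged by its worst-case ratio to the best schedule chosen with knowledge of all lengths. It faces a tradeoff between breadth and depth: short limits let it reach many jobs quickly but repeat much work, while long limits let one hard job hold up the rest.

J\"ager, Sagnol, Schmidt genannt Waldschmidt and Warode (2025) gave constant-competitive strategies for this problem and analyzed them tightly. Their results leave the optimal ratio open, both with and without randomization. This paper settles the randomized case and improves both deterministic bounds.

\begin{center}
\begin{tabular}{lcc}
\hline
 & Previous range & This paper\\
\hline
Randomized strategies & $[2,\ 3.032]$ & exactly $\rho\approx2.7284$\\
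Deterministic strategies & $[3,\ 6.197]$ & $[5,\ 5.911]$\\
\hline
\end{tabular}
\end{center}

The breadth--depth viewpoint comes from Wu (2026), who studies an agent dividing effort among approaches to a problem of unknown difficulty. His analysis makes three moves. The agent always returns to the least explored alternative, so that one rising threshold describes the policy. The staircase of thresholds is then replaced by a continuum described by breadth and depth alone. Finally, a potential reduces dynamic optimization to optimization at each point separately. Each move has a counterpart here. My strategies return to the job that has been tested least. Independent random shifts make a continuum description exact in expectation, for any number of jobs. A potential reduces the comparison with all other strategies to the minimization over one number, $\beta$, that defines $\rho$.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:analysis} states the main theorem. Section~\ref{sec:continuum} develops the continuum representation and the matching lower bound. Section~\ref{sec:det} treats deterministic strategies, Section~\ref{sec:ext} gives two extensions, and Section~\ref{sec:end} lists what remains open. All proofs are in the appendix.

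\subsection{Related Literature}

The paper draws on three lines of work. The first is non-clairvoyant scheduling. When jobs can be paused, Motwani, Phillips and Torng (1994) show that round robin is $2$-competitive and that randomization cannot improve on this, and Kim and Chwa (2003) extend the upper bound to weighted jobs. Shmoys, Wein and Williamson (1995) use restarts for the makespan objective.

The closest paper is J\"ager et al.\ (2025), whose model I adopt. They probe all unfinished jobs in rounds with geometrically growing limits. This gives the ratio $1+3\sqrt3<6.197$. With a random job order and one random shift common to all jobs, it gives about $3.032$. They also prove a deterministic lower bound of $3$, while the randomized lower bound of $2$ is inherited from Motwani et al. I know of no later improvement to any of these four bounds. Their analysis writes costs as quadratic forms and bounds the largest eigenvalue of a Toeplitz matrix. Lemma~\ref{lem:cs} below plays the same role for a different strategy, and the square-root scaling in my hard instances also underlies their tight examples.

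The second line concerns geometric search. Randomly shifting a geometric sequence is a classical device in linear search and online bidding (Beck and Newman, 1970; Kao, Reif and Tate, 1996; Chrobak, Kenyon, Noga and Young, 2008). Randomizing separately for each job has helped in other scheduling problems (Goemans, Queyranne, Schulz, Skutella and Wang, 2002; Kalyanasundaram and Pruhs, 2003). I claim neither device as new. The contribution is to show that their combination is exactly optimal here. The randomized lower bound averages over a distribution of instances, following Yao (1977).

The third line studies repeated attempts at a single task. In Luby, Sinclair and Zuckerman (1993), each restart draws a fresh running time, whereas here a restarted job is as long as it was before. In Wu (2026), the agent has a prior, effort is never lost, and the first success ends the search. His theorems therefore do not apply to scheduling, and I use only his breadth--depth viewpoint.

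\section{Baseline Model}\label{sec:model}

\paragraph{Exposition} There is one machine, and jobs $1,\dots,n$ are available at time zero. Job $j$ has a known weight $w_j>0$ and an unknown length $p_j>0$. A \textit{probe} runs an unfinished job $j$ from its beginning with a time limit $y\in(0,\infty]$. If $p_j\le y$, the job completes after time $p_j$. Otherwise the probe \textit{fails} after time $y$ and the work is lost.

\paragraph{Costs} If job $j$ completes at time $C_j$, the cost of the schedule is $\ALG=\sum_j w_jC_j$. Equivalently, cost accrues at a rate equal to the total weight of unfinished jobs. Let $\OPT$ be the least cost attainable when the lengths are known.

\paragraph{States and Strategies} A strategy selects each probe using the weights and everything observed so far. A randomized strategy may also use a random seed that is independent of the lengths. Because no time scale is known in advance, a sequence of probes may begin with infinitely many ever shorter ones of finite total duration, as in J\"ager et al. A strategy is \textit{$c$-competitive} if $\E[\ALG]\le c\cdot\OPT$ on every instance. The \textit{competitive ratio} of a class of strategies is the infimum of such $c$ over the class.

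\paragraph{Discussion} Nothing is observed while a probe is running, so fixing its limit in advance is no restriction. The upper bounds in Sections~\ref{sec:analysis}--\ref{sec:det} hold for all weights and lengths. The lower bounds use unit weights and hold even if the strategy is told that all lengths lie in $[1,n^2]$. They therefore do not depend on the convention about very short probes.

\section{Scheduling Problem Analysis}\label{sec:analysis}

I begin with the full-information benchmark, written in a form that can be compared with a strategy that does not know the lengths.

\subsection{Benchmark: Known Difficulty}

Call $s_j=p_j/w_j$ the \textit{difficulty} of job $j$, and define
\[
N(x)=\sum_j w_j\one\{s_j>x\},\qquad Y=\sum_j w_jp_j .
\]
Thus $N(x)$ is the weight of the jobs that are harder than $x$. Smith (1956) proved that it is optimal to run the jobs in nondecreasing order of difficulty. His rule gives the following familiar formula.

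\begin{proposition}\label{prop:opt}
On every instance,
\[
\OPT=Y+\sum_{i<j}w_iw_j\min(s_i,s_j)=\frac Y2+\frac12\int_0^\infty N(x)^2\,dx .
\]
\end{proposition}

\subsection{Unknown Difficulty}

Fix $\beta>1$, and put $b=\beta^2$ and $L=\ln b$. The \textit{staggered strategy} draws independent uniform variables $U_1,\dots,U_n$ on $[0,1)$ and gives job $j$ the ladder of \textit{rungs}
\[
\{\,b^{\,k+U_j}:k\in\mathbb Z\,\}.
\]
It visits the rungs of all ladders in increasing order. At a rung $\lambda$ of job $j$, it probes $j$ with limit $w_j\lambda$ if $j$ is still unfinished. Rungs of different jobs are almost surely distinct, so the order is well defined. Let
\[
f(\beta)=\frac{(2\beta-1)(\beta-1)}{\beta\ln^2\beta},\qquad \rho=\min_{\beta>1}f(\beta).
\]
The minimum exists because $f$ tends to infinity at both ends of $(1,\infty)$. Numerically, it is attained at $\beta\approx3.716$, or $b\approx13.81$, and $\rho\approx2.7284$.

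\begin{theorem}\label{thm:main}
The staggered strategy with parameter $\beta$ is $f(\beta)$-competitive. Conversely, for every $n\ge2$, a randomized strategy that is $c$-competitive on instances with $n$ jobs of unit weight satisfies
\[
c\ \ge\ \rho\,\frac{\ln n-1}{\ln n+5/2}.
\]
Hence the competitive ratio of randomized strategies is exactly $\rho$, and it is attained.
\end{theorem}

\subsubsection{Discussion and Intuition}

\paragraph{Staggering} The ratio of the randomized strategy of J\"ager et al.\ is $(2b+\sqrt b-1)/(\sqrt b\ln b)$. Their ratio and $f(\beta)$ can be written, respectively, as
\[
\frac{2\beta-1}{\ln\beta}\cdot\frac{1+1/\beta}{2}
\qquad\text{and}\qquad
\frac{2\beta-1}{\ln\beta}\cdot\frac{1-1/\beta}{\ln\beta}.
\]
Staggering replaces the arithmetic mean of $1$ and $1/\beta$ by their logarithmic mean, which is strictly smaller. Intuitively, when all ladders coincide, a job that comes late in a round waits behind many probes as deep as its own. With staggered ladders it waits only behind shallower ones.

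\paragraph{Learning} The staggered strategy ignores what finished jobs reveal about the others. The lower bound shows that using this information cannot improve the worst-case ratio. Indeed, the bound holds when lengths are drawn independently from a distribution that the strategy knows.

\section{Continuum Representation}\label{sec:continuum}

For a fixed draw of the ladders, the cost is a discontinuous function of the lengths. In expectation the ladders become a continuum of depths, and two functions of depth describe the schedule.

\subsection{Breadth and Depth}

Let $B(\lambda)$ be the expected weight of the jobs still unfinished when the strategy passes depth $\lambda$. I call this the \textit{breadth}. Let $D(\lambda)\,d\lambda$ be the expected machine time spent on rungs in $d\lambda$.

\begin{lemma}\label{lem:continuum}
Under the staggered strategy,
\begin{align}
B(\lambda)&=\frac1L\int_0^LN(\lambda e^{-t})\,dt,\label{eq:B}\\
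D(\lambda)&=\frac1L\left[\int_0^Le^{-t}N(\lambda e^{-t})\,dt+e^{-L}N(\lambda e^{-L})\right],\label{eq:D}
\end{align}
and $\E[\ALG]=\frac Y2+\int_0^\infty B(\lambda)D(\lambda)\,d\lambda$.
\end{lemma}

The first term in \eqref{eq:D} is new work, and the second is work repeated after a restart. Both $B$ and $D$ are positive combinations of rescaled copies of $N$, which makes them easy to compare with the benchmark.

\begin{lemma}\label{lem:cs}
On every instance, $\int_0^\infty BD\le\frac{f(\beta)}2\int_0^\infty N^2$.
\end{lemma}

These two lemmas and Proposition~\ref{prop:opt} give the upper bound. The proof of Lemma~\ref{lem:cs} loses little when the rescaled copies of $N$ are nearly proportional, as happens when $N(x)\propto x^{-1/2}$ over a long range. This identifies the hard instances.

\subsection{The Matching Lower Bound}\label{sec:lower}

Take $n\ge2$ jobs of unit weight. Let $X_1,\dots,X_n$ be independent with
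\[
\Prob(X_j>x)=x^{-1/2}\quad(x\ge1),
\]
and give job $j$ the length $P_j=\min(X_j,n^2)$. Call $j$ \textit{long} if $X_j>n^2$. Any time limit above $n^2$ can be replaced by $n^2$.

The \textit{record} of an unfinished job is the largest limit at which it has failed, or $1$ if that is larger. A probe is \textit{informative} if its limit exceeds the record. All other probes are certain to fail. For the $k$th informative probe, write $j_k$ for its job, $x_k$ for the record, $y_k$ for the limit, and $r_k$ for the number of unfinished jobs. Put $\beta_k=\sqrt{y_k/x_k}$.

The probe \textit{hits} if $X_{j_k}\le y_k$ and \textit{misses} otherwise. A miss is either a failure or the completion of a long job at the limit $n^2$. Let $\mathcal F_k$ contain the seed and the history before this probe, including earlier hits and misses. Given the seed, a history constrains each $X_j$ separately, and for an unfinished job it says only that $X_j$ exceeds the record. Therefore
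\begin{equation}\label{eq:cond}
\Prob(X_{j_k}>t\mid\mathcal F_k)=\sqrt{x_k/t}\quad(t\ge x_k).
\end{equation}
In particular, the probe misses with conditional probability $1/\beta_k$.

\begin{lemma}\label{lem:potential}
Suppose that, almost surely, all jobs finish after finitely many informative probes. Let $a>0$, and let the measurable function $d$ satisfy $d(\beta)(1-1/\beta)\ge a\ln^2\beta$ for all $\beta>1$. Then
\[
\E\sum_k r_k\,x_k\,d(\beta_k)\ \ge\ a\,n^2(\ln n-1).
\]
\end{lemma}

The lemma uses two quantities that every strategy must accumulate. One measures the depth that has been ruled out, and the other measures the reduction in breadth. Pricing both leaves a separate inequality for each probe. A probe has expected duration $x_k(2\beta_k-1)$, and for $d(\beta)=2\beta-1$ the largest admissible $a$ is exactly $\rho$.

\section{Deterministic Strategies}\label{sec:det}

Against a deterministic strategy, an adversary can choose the lengths after seeing the probes. This section bounds the resulting loss from both sides.

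\subsection{Lower Bound}

\begin{theorem}\label{thm:detlow}
No deterministic strategy is $c$-competitive for any $c<5$, even with unit weights.
\end{theorem}

The adversary decides hits and misses as in Section~\ref{sec:lower}, but shrinks a job that is hit to just above its record. A probe then wastes $x\beta$ in expectation and does about $x(1-1/\beta)$ of useful work. The first quantity is at least four times the second.

\subsection{Upper Bound}

A deterministic strategy cannot keep its ladders staggered by chance, since the adversary can eliminate all jobs except those whose ladders nearly coincide. It can, however, stagger them as it goes.

Fix $\gamma>0$. The \textit{sliding strategy} visits the unfinished jobs in a fixed cyclic order and maintains a \textit{level} $y$. Suppose it is the turn of job $j$, and the total unfinished weight is $W$.
\begin{itemize}
\item If $\gamma w_j\ge W$, run $j$ to completion.
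\item Otherwise put $y'=y/(1-\gamma w_j/W)$ and probe $j$ with limit $w_jy'$. If the probe fails, the level becomes $y'$. If it succeeds, the level is unchanged.
\end{itemize}
The strategy starts as follows. While some unfinished job has $\gamma w_j\ge W$, it runs such a job to completion, at level zero. If jobs remain, a full cycle of failures multiplies the level by a constant larger than one. The rule therefore extends backward to a sequence of probes with levels tending to zero, and the strategy begins with such a sequence, under any fixed normalization.

\begin{theorem}\label{thm:detup}
For all weights, the sliding strategy is $\bigl(1+2\gamma/(1-e^{-\gamma})^2\bigr)$-competitive. With $\gamma=5/4$, this ratio is below $5.911$.
\end{theorem}

Each failure raises the level by $\gamma/W$ per unit of wasted time. This is the analogue of the effort constraint in Wu's continuum model, under which depth grows at a rate inversely proportional to breadth.

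\section{Robustness and Extensions}\label{sec:ext}

\subsection{Parallel Machines}

Suppose there are $m$ identical machines, and let $\OPT$ be the cost of the best nonpreemptive schedule. To avoid defining infinitesimal probes on several machines at once, assume that some $\delta>0$ with $\delta\le\min_js_j$ is known. The guarantee does not depend on $\delta$.

Draw the ladders as before, with the optimal $\beta$. Each job has a level, initially its first rung that is at least $\delta$. At every moment, run the $m$ unfinished jobs with the lowest levels, or all of them if fewer remain. When the current uninterrupted run of job $j$ reaches $w_j$ times its level without completing, raise that level to the next rung. The job is killed only if it then drops out of the lowest $m$.

\begin{proposition}\label{prop:parallel}
This strategy is $\rho$-competitive for every $m$ and all weights. When $m$ is part of the input, no randomized strategy has a smaller ratio.
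\end{proposition}

For comparison, J\"ager et al.\ prove a deterministic guarantee slightly below $10$ for unit weights on parallel machines.

\subsection{Partial Loss of Progress}

Return to one machine, and suppose that a restart repeats only a fraction $\theta\in(0,1]$ of the progress made. Precisely, if job $j$ has previously reached progress $x$, a probe with target $y>x$ lasts $\theta x+\min(p_j,y)-x$, and completes the job if $p_j\le y$. The baseline model is $\theta=1$.

\begin{proposition}\label{prop:partial}
The competitive ratio of randomized strategies in this model is exactly
\[
\rho_\theta=\min_{\beta>1}\frac{(2\beta-2+\theta)(\beta-1)}{\beta\ln^2\beta}.
\]
Moreover, $\rho_\theta\to2$ as $\theta\to0$.
\end{proposition}

The classical ratio for jobs that can be paused thus appears as the limit of vanishing loss.

\section{Discussion and Future Work}\label{sec:end}

With randomization, losing all progress at each interruption raises the price of unknown job lengths from $2$ to $\rho\approx2.7284$. A strategy that draws one random number per job achieves this price, and no adaptive strategy improves on it.

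Three questions remain. The deterministic ratio lies between $5$ and $5.911$, and I do not claim that either bound is tight. For a fixed number $m\ge2$ of machines, I have proved only the upper bound $\rho$. Finally, jobs that arrive over time break the common rising threshold on which the analysis relies, so that case will need a further idea.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Beck, A. and Newman, D. J. (1970). Yet more on the linear search problem. \textit{Israel Journal of Mathematics} 8.

Chrobak, M., Kenyon, C., Noga, J. and Young, N. E. (2008). Incremental medians via online bidding. \textit{Algorithmica} 50.

Eastman, W. L., Even, S. and Isaacs, I. M. (1964). Bounds for the optimal scheduling of $n$ jobs on $m$ processors. \textit{Management Science} 11.

Goemans, M. X., Queyranne, M., Schulz, A. S., Skutella, M. and Wang, Y. (2002). Single machine scheduling with release dates. \textit{SIAM Journal on Discrete Mathematics} 15.

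J\"ager, S., Sagnol, G., Schmidt genannt Waldschmidt, D. and Warode, P. (2025). Competitive kill-and-restart and preemptive strategies for non-clairvoyant scheduling. \textit{Mathematical Programming}. Conference version in IPCO 2023.

Kalyanasundaram, B. and Pruhs, K. (2003). Minimizing flow time nonclairvoyantly. \textit{Journal of the ACM} 50.

Kao, M.-Y., Reif, J. H. and Tate, S. R. (1996). Searching in an unknown environment: an optimal randomized algorithm for the cow-path problem. \textit{Information and Computation} 131.

Kim, J.-H. and Chwa, K.-Y. (2003). Non-clairvoyant scheduling for weighted flow time. \textit{Information Processing Letters} 87.

Luby, M., Sinclair, A. and Zuckerman, D. (1993). Optimal speedup of Las Vegas algorithms. \textit{Information Processing Letters} 47.

Motwani, R., Phillips, S. and Torng, E. (1994). Nonclairvoyant scheduling. \textit{Theoretical Computer Science} 130.

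Shmoys, D. B., Wein, J. and Williamson, D. P. (1995). Scheduling parallel machines on-line. \textit{SIAM Journal on Computing} 24.

Smith, W. E. (1956). Various optimizers for single-stage production. \textit{Naval Research Logistics Quarterly} 3.

Wu, N. (2026). Solving problems of unknown difficulty. arXiv:2604.00156.

Yao, A. C.-C. (1977). Probabilistic computations: toward a unified measure of complexity. \textit{Proceedings of FOCS}.

\endgroup

\appendix
\section{Appendix: Omitted Proofs}

The inequality $t\le2\sinh(t/2)$, applied to $t=\ln\beta$, gives
\begin{equation}\label{eq:log}
\ln^2\beta\le\frac{(\beta-1)^2}{\beta}\le\beta-1\qquad(\beta>1).
\end{equation}
In particular $f(\beta)\ge2$ and $\rho_\theta\ge2$.

\subsection{Omitted Proofs in Sections \ref{sec:analysis} and \ref{sec:continuum}}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
In Smith's order, each job contributes $w_jp_j$ through its own length. If $i$ precedes $j$, the pair contributes $w_jp_i=w_iw_j\min(s_i,s_j)$. This gives the first expression. The second follows from $\int N^2=\sum_{i,j}w_iw_j\min(s_i,s_j)$, whose diagonal terms sum to $Y$.
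\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:continuum}]
Job $j$ completes at its smallest rung $\Lambda_j\ge s_j$. The logarithms of its rungs form a uniformly shifted lattice of spacing $L$. This has two consequences. First, $\ln(\Lambda_j/s_j)$ is uniform on $[0,L)$, so
\[
B_j(\lambda):=\Prob(\Lambda_j>\lambda)=\frac1L\int_0^L\one\{s_j>\lambda e^{-t}\}\,dt .
\]
Since $B=\sum_jw_jB_j$, this proves \eqref{eq:B}. Second, for any nonnegative measurable $g$, the expected sum of $g$ over the rungs of one job is $\int_0^\infty g(\lambda)\,d\lambda/(L\lambda)$.

Job $i$ is probed at its rung $\lambda$ exactly when $s_i>\lambda/b$, and the probe then lasts $w_i\min(\lambda,s_i)$. Hence $D=\sum_iw_iD_i$, where
\[
D_i(\lambda)=\frac{\min(\lambda,s_i)\one\{s_i>\lambda/b\}}{L\lambda}
=\frac1{L\lambda}\left[\int_{\lambda/b}^{\lambda}\one\{s_i>x\}\,dx+\frac\lambda b\one\{s_i>\lambda/b\}\right].
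\]
The substitution $x=\lambda e^{-t}$ proves \eqref{eq:D}.

The time $C_j$ is the total duration of the probes of $j$, plus that of the probes of other jobs at rungs below $\Lambda_j$. For $i\ne j$, the ladder of $i$ is independent of $\Lambda_j$. Therefore
\begin{equation}\label{eq:Cj}
\E[C_j]=w_j\int D_j+\sum_{i\ne j}w_i\int D_iB_j=\int DB_j+w_j\int D_j(1-B_j).
\end{equation}
The last integrand vanishes outside $[s_j,bs_j]$. Putting $\lambda=s_je^t$ gives
\begin{equation}\label{eq:diag}
\int D_j(1-B_j)=\frac{s_j}{L}\int_0^L\frac tL\,dt=\frac{s_j}2 .
\end{equation}
Multiply \eqref{eq:Cj} by $w_j$ and sum over $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cs}]
Let $\|\cdot\|$ be the norm of $L^2(0,\infty)$. The function $\lambda\mapsto N(\lambda e^{-t})$ has norm $e^{t/2}\|N\|$, and $e^{L/2}=\beta$. Minkowski's inequality applied to \eqref{eq:B} and \eqref{eq:D} gives
\begin{align*}
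\|B\|&\le\frac{\|N\|}{L}\int_0^Le^{t/2}\,dt=\frac{2(\beta-1)}{L}\|N\|,\\
\|D\|&\le\frac{\|N\|}{L}\left[\int_0^Le^{-t/2}\,dt+e^{-L/2}\right]=\frac{2\beta-1}{\beta L}\|N\|.
\end{align*}
By Cauchy--Schwarz and $L=2\ln\beta$, we have $\int BD\le\|B\|\|D\|\le\frac12f(\beta)\|N\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:potential}]
\textbf{Depth.} Let $\varphi(x)=\sqrt x\ln\sqrt x$. Assign each job the potential $\varphi(1)=0$ initially, $\varphi(y)$ after an informative probe misses it at limit $y$, and $0$ after it is hit. Let $\Phi$ be the sum of these potentials. It is bounded. By \eqref{eq:cond}, the conditional expected change of $\Phi$ in the $k$th informative probe is
\[
\frac{\varphi(\beta_k^2x_k)}{\beta_k}-\varphi(x_k)=\sqrt{x_k}\ln\beta_k\ge0 .
\]
At the end, each long job has potential $\varphi(n^2)=n\ln n$, and every other job has potential zero. The expected number of long jobs is one. Bounded and monotone convergence give
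\begin{equation}\label{eq:depth}
\E\sum_k\sqrt{x_k}\ln\beta_k=n\ln n .
\end{equation}

\textbf{Breadth.} Every hit completes a job, so different hits have different values of $r_k\in\{1,\dots,n\}$. Hence
\begin{equation}\label{eq:breadth}
\E\sum_k\frac{1-1/\beta_k}{r_k}=\E\sum_k\frac{\one\{\text{probe $k$ hits}\}}{r_k}\le\sum_{r=1}^n\frac1r\le1+\ln n .
\end{equation}

\textbf{Pointwise comparison.} For each $k$, the inequality of arithmetic and geometric means and the hypothesis on $d$ give
\[
r_kx_kd(\beta_k)+an^2\,\frac{1-1/\beta_k}{r_k}
\ \ge\ 2n\sqrt{a\,x_kd(\beta_k)(1-1/\beta_k)}
\ \ge\ 2an\sqrt{x_k}\ln\beta_k .
\]
Sum over $k$ and take expectations. By \eqref{eq:depth} and \eqref{eq:breadth},
\[
\E\sum_kr_kx_kd(\beta_k)\ge2an^2\ln n-an^2(1+\ln n)=an^2(\ln n-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:continuum} and \ref{lem:cs}, Proposition \ref{prop:opt} and $f\ge1$ give
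\[
\E[\ALG]\le\frac Y2+\frac{f(\beta)}2\int N^2\le f(\beta)\,\OPT .
\]

For the converse, run a $c$-competitive strategy on the random instance of Section~\ref{sec:lower}. Its expected cost is finite, and each informative probe lasts at least one unit of time. So it almost surely finishes after finitely many informative probes. By \eqref{eq:cond}, the $k$th of these has conditional expected duration
\[
x_k+\int_{x_k}^{y_k}\sqrt{x_k/t}\,dt=x_k(2\beta_k-1),
\]
and cost accrues at rate $r_k$ while it runs. Lemma \ref{lem:potential} with $d(\beta)=2\beta-1$ and $a=\rho$ yields
\[
\E[\ALG]\ge\rho\,n^2(\ln n-1).
\]
On the other hand,
\[
\E[P_j]=1+\int_1^{n^2}x^{-1/2}dx=2n-1,\qquad
\E\min(P_i,P_j)=1+\int_1^{n^2}\frac{dx}x=1+2\ln n\quad(i\ne j).
\]
By Proposition \ref{prop:opt},
\begin{equation}\label{eq:Eopt}
\E[\OPT]=n(2n-1)+\binom n2(1+2\ln n)\le n^2\left(\ln n+\tfrac52\right).
\end{equation}
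Averaging the competitive guarantee over the instance gives $\E[\ALG]\le c\,\E[\OPT]$, which proves the stated bound. Letting $n\to\infty$ completes the proof.
\end{proof}

\subsection{Omitted Proofs in Section \ref{sec:det}}

\begin{proof}[Proof of Theorem \ref{thm:detlow}]
Suppose a deterministic strategy is $c$-competitive with $c<5$. Draw $X_1,\dots,X_n$ and decide hits and misses as in Section~\ref{sec:lower}. When a job $j$ with record $x$ is hit, declare its length to be $p_j=\min(X_j,x+1)$. A long job has length $n^2$.

Each declared length exceeds all limits at which that job failed, and is at most the limit of its successful probe. The interaction is therefore exactly the run of the strategy on the fixed instance $p$. It must terminate, for otherwise assigning $P_j$ to the jobs that never finish would give an instance on which the strategy never finishes. Note that $p_j\le P_j$ for every $j$. A declared length depends only on the earlier history and on that job's own $X_j$, so \eqref{eq:cond} and Lemma \ref{lem:potential} remain valid.

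Define
\[
H=\sum_{k\text{ misses}}r_ky_k,\qquad S=\sum_{k\text{ hits}}r_kp_{j_k}.
\]
A miss lasts exactly $y_k$, so $\ALG\ge H+S$. By \eqref{eq:cond}, $\E[H]=\E\sum_kr_kx_k\beta_k$. I bound this in two ways.

First, by \eqref{eq:log}, Lemma \ref{lem:potential} applies with $d(\beta)=\beta$ and $a=1$. Hence
\begin{equation}\label{eq:big}
\E[\ALG]\ge\E[H]\ge n^2(\ln n-1).
\end{equation}
Second, $\beta\ge4(1-1/\beta)$, because $(\beta-2)^2\ge0$. At a hit $p_{j_k}\le x_k+1$, and the values $r_k$ at hits sum to at most $n^2$. Hence
\[
\E[H]\ge4\,\E\sum_{k\text{ hits}}r_kx_k\ge4\,\E[S]-4n^2 .
\]

Now use the first expression for $\OPT$ in Proposition \ref{prop:opt}. For two jobs that are not long, bound the smaller length by the length of the one that finishes first. All terms involving no long job then sum to at most $S$. The other terms sum to at most $\sum_{i\text{ long}}\sum_jP_j$, whose expectation is $n^2+(n-1)(2n-1)\le3n^2$. Thus $\E[\OPT]\le\E[S]+3n^2$, and
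\[
\E[\ALG]\ge5\,\E[S]-4n^2\ge5\,\E[\OPT]-19n^2 .
\]
Together with $\E[\ALG]\le c\,\E[\OPT]<\infty$, this gives $(5-c)\,\E[\ALG]\le19cn^2$. For large $n$, that contradicts \eqref{eq:big}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:detup}]
Put $q=1-e^{-\gamma}$. Each failure multiplies the level by a factor bounded away from one, so the strategy terminates.

\textbf{Step 1: Successful runs.} Let $V_j$ be the unfinished weight during the successful run of job $j$, and let $\ell_j$ be the level when that run begins. Put $\sigma_j=\min(s_j,\ell_j)$. I claim that
\[
V_jp_j\le V_jw_j\sigma_j+\gamma w_jp_j .
\]
This is immediate if $\gamma w_j\ge V_j$. Otherwise success means $s_j(1-\gamma w_j/V_j)\le\ell_j$. Then $s_j-\sigma_j\le\gamma w_js_j/V_j$, which gives the claim.

Write $i\prec j$ if $i$ finishes before $j$, and define
\[
M(z)=\sum_jw_j\one\{\sigma_j\ge z\},\qquad I=\sum_{i\prec j}w_iw_j(\sigma_i-\sigma_j)^+ .
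\]
Since $V_i=w_i+\sum_{j\succ i}w_j$, we have $\sum_iV_iw_i\sigma_i=\frac12\sum_iw_i^2\sigma_i+\frac12\int M^2+I$. If $H$ denotes the cost that accrues during failed probes, it follows that
\begin{equation}\label{eq:decomp}
\ALG\le H+I+\frac12\int_0^\infty M^2+\Bigl(\frac12+\gamma\Bigr)Y .
\end{equation}

\textbf{Step 2: Failures.} If there are no failures, then $H=I=0$ and \eqref{eq:HI} below is trivial. Otherwise index the failures in time order by the integers $t\le T$. Let $v_t$ be the weight of the job that fails, $W_t$ the unfinished weight, and $y_t$ the resulting level. The probe lasts $v_ty_t$, and
\begin{equation}\label{eq:level}
y_t-y_{t-1}=\gamma v_ty_t/W_t .
\end{equation}
Let \textit{pass $t$} consist of one turn of every job that is unfinished at failure $t$, beginning with that failure. Let $A_t$ be the weight of the jobs that fail in this pass. For $z\in(y_{t-1},y_t]$, put $W(z)=W_t$ and $A(z)=A_t$. Put $W(z)=A(z)=0$ for $z>y_T$, where $M$ also vanishes. By \eqref{eq:level},
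\begin{equation}\label{eq:H}
H=\sum_tW_tv_ty_t=\frac1\gamma\int_0^\infty W^2 .
\end{equation}

Fix $z\in(y_{t-1},y_t]$. A job that fails in pass $t$ has $\sigma_j\ge y_t\ge z$. A job with $\sigma_j\ge z$ has $\ell_j\ge y_t$, so it is unfinished at failure $t$. Hence $A(z)\le M(z)\le W(z)$.

Suppose next that $i\prec j$ and $\sigma_j<z\le\sigma_i$. Then $i$ is unfinished at failure $t$, and so is $j$. Job $j$ does not fail in pass $t$, so it finishes in that pass, and therefore so does $i$. Thus $i$ belongs to a set of weight $M(z)-A(z)$, and $j$ belongs to a set of weight $W(z)-M(z)$. Integrating over $z$ gives
\begin{equation}\label{eq:I}
I\le\int_0^\infty(M-A)(W-M)\le\int_0^\infty(M-A)W .
\end{equation}

\textbf{Step 3: A lower bound on $\int AW$.} For a failure $u$, let $u^-$ be the previous failure of the same job, and let $J_u=\{t:u^-<t\le u\}$. Failure $u$ belongs to pass $t$ exactly when $t\in J_u$. By the cyclic order, $J_u$ contains one failure of each job that is unfinished at failure $u$, and no others. Therefore $\sum_{t\in J_u}v_t=W_u$.

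For $t\in J_u$, put $a_t=\min(1,\gamma v_t/W_u)$. Since $W_t\ge W_u$, equation \eqref{eq:level} gives $y_{t-1}\ge(1-a_t)y_t$. Hence
\[
\gamma\sum_{t\in J_u}v_ty_t\ \ge\ W_uy_u\sum_{t\in J_u}a_t\prod_{t<t'\le u}(1-a_{t'})
=W_uy_u\Bigl(1-\prod_{t\in J_u}(1-a_t)\Bigr)\ \ge\ qW_uy_u .
\]
For the last step, either some $a_t=1$ and the product is zero, or the $a_t$ sum to $\gamma$ and the product is at most $e^{-\gamma}$. Using \eqref{eq:level} and exchanging the order of summation,
\begin{equation}\label{eq:AW}
\int_0^\infty AW=\gamma\sum_tA_tv_ty_t=\gamma\sum_uv_u\sum_{t\in J_u}v_ty_t\ \ge\ qH .
\end{equation}

\textbf{Step 4: Conclusion.} By \eqref{eq:AW}, $H\le\frac2q\int AW-H$. By \eqref{eq:I} and $q<1$, $I\le\frac2q\int(M-A)W$. Add these two bounds, use \eqref{eq:H}, and maximize pointwise over $W$:
\begin{equation}\label{eq:HI}
H+I\le\int_0^\infty\Bigl(\frac2qMW-\frac{W^2}\gamma\Bigr)\le\frac\gamma{q^2}\int_0^\infty M^2 .
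\end{equation}
Since $\sigma_j\le s_j$, we have $M\le N$ almost everywhere. Substituting in \eqref{eq:decomp} and using $\gamma\le\gamma/q^2$ gives
\[
\ALG\le\Bigl(1+\frac{2\gamma}{q^2}\Bigr)\Bigl(\frac12\int N^2+\frac Y2\Bigr)=\Bigl(1+\frac{2\gamma}{q^2}\Bigr)\OPT .
\]
For $\gamma=5/4$ we have $q^2>0.50907$, so the factor is below $5.911$.
\end{proof}

\subsection{Omitted Proofs in Section \ref{sec:ext}}

\begin{proof}[Proof of Proposition \ref{prop:parallel}]
Let $\Lambda_j$ be the smallest rung of job $j$ that is at least $s_j$. Levels only rise, so a running job is displaced only when its own level rises. Consequently job $i$ never exceeds level $\Lambda_i$, and it runs for at most $\min(w_i\lambda,p_i)$ at any level $\lambda$.

Let $t_j$ be the start of the uninterrupted run in which $j$ completes, so that $C_j=t_j+p_j$. If $t_j>0$, then just before $t_j$ there were $m$ other unfinished jobs with levels below that of $j$, and hence below $\Lambda_j$. Those jobs were unfinished and below $\Lambda_j$ at all earlier times as well. So throughout $[0,t_j)$, all machines ran jobs at levels below $\Lambda_j$.

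Let $C_j^1$ be the completion time under the one-machine staggered strategy with the same ladders. That strategy spends exactly $C_j^1-p_j$ on rungs below $\Lambda_j$, and spends the full $\min(w_i\lambda,p_i)$ on each such rung $\lambda\le\Lambda_i$ of each job $i$. Therefore $mt_j\le C_j^1-p_j$.

Write $\OPT_m$ for the optimal nonpreemptive cost on $m$ machines. Eastman, Even and Isaacs (1964) proved that
\[
\OPT_m\ge\frac1m\OPT_1+\frac{m-1}{2m}Y .
\]
By Theorem \ref{thm:main} and $\rho\ge2$,
\[
\E[\ALG]\le\frac\rho m\OPT_1+\frac{m-1}mY\le\rho\,\OPT_m .
\]
The lower bound is the case $m=1$ of Theorem \ref{thm:main}, whose instances satisfy the assumption with $\delta=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:partial}]
For the upper bound, use the staggered strategy with target $w_i\lambda$ at a rung $\lambda$ of job $i$. The job has previously reached progress $w_i\lambda/b$. The only change in Lemma \ref{lem:continuum} is that the second term of $D_i$, and hence of \eqref{eq:D}, is multiplied by $\theta$. Equation \eqref{eq:Cj} still holds, and \eqref{eq:diag} becomes an upper bound because $D_j$ has decreased. The proof of Lemma \ref{lem:cs} now gives
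\[
\|D\|\le\frac{2\beta-2+\theta}{\beta L}\|N\|,
\]
while the bound on $\|B\|$ is unchanged. The best choice of $\beta$ yields $\E[\ALG]\le\frac Y2+\frac{\rho_\theta}2\int N^2\le\rho_\theta\OPT$.

For the lower bound, use the instance of Section~\ref{sec:lower}. The $k$th informative probe lasts at least $\theta x_k+\min(X_{j_k},y_k)-x_k$. This also holds when the job's actual progress is some $x<1=x_k$, since then $\theta x+1-x\ge\theta$. Each informative probe thus lasts at least $\theta$, so a strategy of finite expected cost almost surely makes finitely many. By \eqref{eq:cond}, the conditional expected duration is at least $x_k(2\beta_k-2+\theta)$. Apply Lemma \ref{lem:potential} with $d(\beta)=2\beta-2+\theta$ and $a=\rho_\theta$, compare with \eqref{eq:Eopt}, and let $n\to\infty$.

Finally, $\rho_\theta\ge2$ by \eqref{eq:log}, and the choice $\beta=1+\sqrt\theta$ shows that $\limsup_{\theta\to0}\rho_\theta\le2$.
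\end{proof}

\end{document}
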